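\documentclass[11pt]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{ques}[thrm]{Question}
\numberwithin{equation}{section}

\def\PP{\mathbb P}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\GG{\mathbb G}
\def\E{\mathcal E}
\def\O{\mathcal O}

\title{Positivity of the diagonal and composition of correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the positivity of the diagonal $\Delta_X$ by composing effective correspondences. In every dimension, we characterize the varieties with the rational cohomology of projective space as those whose diagonal is big and universally pseudoeffective in cohomology. Among varieties with quotient singularities, a nef and homologically big diagonal forces this cohomology in dimension at most three, and in no higher dimension. We also show that $\Delta_X$ spans an extremal ray of the homological pseudoeffective cone whenever $p_g(X)>0$, and that it is strongly numerically rigid on every projective K3 surface.
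\end{abstract}
\maketitle

\section{Introduction}

The diagonal of a projective variety $X$ is both a cycle on $X\times X$ and the identity in the ring of correspondences. Lehmann and Ottem \cite{LO} studied its position relative to the cones of positive cycles. They proved that a homologically big diagonal forces $H^{k,0}(X)=0$ for $k>0$, and that in dimension at most three a nef and homologically big diagonal forces $X$ to have the rational cohomology of $\PP^n$.

We strengthen both theorems using the ring structure. The guiding observation is that the identity cannot lie deep inside a cone which is closed under composition. Effective correspondences need not have an effective composite, because of excess intersection, and most of our work goes into controlling this failure.

Our results are stated below according to the kind of positivity involved, followed by two examples. The definitions are in Section~\ref{background}.

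\subsection*{Big diagonal}

By \cite[Theorem 1.1]{LO}, a holomorphic form places $[\Delta_X]$ on the boundary of the homological pseudoeffective cone. We show that a form of top degree places it on an extremal ray.

\begin{thrm}\label{extremal}
Let $X$ be a smooth projective variety of dimension $n$. Suppose that $H^{n,0}(X)\neq0$, or more generally that $\Omega_X^k$ is generically generated by global sections for some $1\le k\le n$. Then $[\Delta_X]$ spans an extremal ray of the closed cone generated by effective cycles in $H^{2n}(X\times X,\RR)$.
\end{thrm}

In \cite{LO} extremality is obtained for particular classes of varieties, such as very general K3 surfaces and certain hypersurfaces. A single form of degree $k<n$ is not enough, since the diagonal of $Y\times\PP^{n-k}$ is not extremal for any $k$-fold $Y$.

\subsection*{Big and nef diagonal}

Lehmann and Ottem ask whether their classification extends to all dimensions \cite[Section 10]{LO}. They show that $N_k(X)\cong\RR$ for all $k$ if $\Delta_X$ is big and universally pseudoeffective \cite[Corollary 4.2]{LO}. Suzuki and Watanabe \cite{SW} answered the question for complete intersections and del Pezzo varieties.

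Fix an ample real class $h$ with $h^n=1$, and put $P_X=\sum_{i=0}^n h^i\times h^{n-i}$. Thus $X$ has the rational cohomology of $\PP^n$ exactly when $[\Delta_X]=P_X$.

\begin{thrm}\label{characterization}
Let $X$ be a smooth projective variety of any dimension $n$.
\begin{enumerate}
\item $X$ has the rational cohomology of $\PP^n$ if and only if $\Delta_X$ is homologically big and homologically universally pseudoeffective.
\item $\Delta_X$ is numerically equivalent to $P_X$ if and only if $\Delta_X$ is big and $\Delta_{X^m}$ is nef for every $m\ge1$. In this case $X$ has the rational cohomology of $\PP^n$, provided that it has no odd cohomology or satisfies the K\"unneth standard conjecture.
\end{enumerate}
\end{thrm}

The nefness hypothesis in (2) holds if $\Delta_X$ is universally pseudoeffective or if $T_X$ is nef. So (2) has a weaker hypothesis and a stronger conclusion than the result on $N_k(X)$ just quoted.

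One would like to assume only that $\Delta_X$ is nef. If quotient singularities are allowed, we can say exactly when this is possible.

\begin{thrm}\label{threshold}
Consider projective varieties $X$ of dimension $n$ with quotient singularities whose diagonal is nef and homologically big.
\begin{enumerate}
\item If $n\le3$, every such $X$ has the rational cohomology of $\PP^n$.
\item For each $n\geq4$ there is such an $X$ with $b_n(X)=b_n(\PP^n)+2$.
\end{enumerate}
\end{thrm}

For smooth threefolds (1) is \cite[Theorem 1.3]{LO}, where it is deduced from the Miyaoka--Yau inequality and the classification of Fano threefolds. Our proof uses neither. The varieties in (2) are singular, so the question of Lehmann and Ottem as posed, for smooth varieties of dimension at least four, is not settled here. By (2), a positive answer must use smoothness in a way that does not extend to orbifolds.

\subsection*{Examples}

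\begin{exmple}[A fourfold]\label{fourfold}
Let $G\subset SL_4(\CC)$ be the group of monomial matrices of determinant one whose nonzero entries are fourth roots of unity. The quotient by $G$ of
\[
\{xy=z_0^4+z_1^4+z_2^4+z_3^4\}\subset\PP(5,7,3,3,3,3)
\]
has nef and homologically big diagonal, and $h^{3,1}=1$.
\end{exmple}

\begin{exmple}[K3 surfaces]
Lehmann and Ottem prove that the diagonal of a very general polarized K3 surface is strongly numerically rigid, and they expect the same for all K3 surfaces. We confirm this.
\end{exmple}

\begin{thrm}\label{k3}
Let $S$ be a projective K3 surface. If $Z_k$ are effective $\RR$-cycles on $S\times S$ whose numerical classes converge to $[\Delta_S]$, then the coefficient of $\Delta_S$ in $Z_k$ converges to $1$.
\end{thrm}

\section{Background}\label{background}

All varieties are complex and projective. Those with quotient singularities are rational homology manifolds. Their cohomology carries a pure Hodge structure, satisfies hard Lefschetz, and injects into the cohomology of a resolution \cite{SteA}. In particular subvarieties have cohomology classes and intersection numbers. In this section $X$ has dimension $n$ and at worst quotient singularities. We write $\pi_1,\pi_2$ for the projections of $X\times X$ and $h_i=\pi_i^*h$.

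\subsection{Cones of positive cycles}

Let $\E_k(Y)\subset H_{2k}(Y,\RR)$ be the closed cone generated by the $k$-dimensional subvarieties of $Y$. The periods of a fixed cohomology class over subvarieties are bounded by a constant times their degree. Hence a class of degree zero in $\E_k(Y)$ vanishes, and the classes of degree one form a compact set.

The diagonal is \emph{nef} if it has non-negative intersection with every $n$-dimensional subvariety of $X\times X$. It is \emph{homologically big} (resp.\ \emph{big}) if it lies in the interior of the effective cone, taken in the space of cycles modulo homological (resp.\ numerical) equivalence. Complete intersections of ample divisors lie in this interior. So the condition says that $[\Delta_X]-\epsilon P_X$ is homologically (resp.\ numerically) equivalent to an effective $\RR$-cycle for some $0<\epsilon<1$.

The diagonal is \emph{homologically universally pseudoeffective} if $g^*[\Delta_X]\in\E_{\dim Y-n}(Y)$ for every morphism $g\colon Y\to X\times X$ with $Y$ smooth. Using numerical classes instead gives the universal pseudoeffectiveness of Fulger and Lehmann \cite{FL}.

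\subsection{Correspondences}

We identify an $n$-dimensional subvariety $W\subset X\times X$ with a resolution, and write $p,q\colon W\to X$ for the two projections. It acts on cohomology by $q_*p^*$, and
\begin{equation}\label{composition}
[W']\circ[W]=(p\times q')_*(q\times p')^*[\Delta_X].
\end{equation}
Define linear functions on $H^{2n}(X\times X,\RR)$ by
\[
d_i(R)=R\cdot h_1^{n-i}h_2^i,\qquad \deg R=R\cdot\Bigl(\frac{h_1+h_2}2\Bigr)^n=2^{-n}\sum_i\binom ni d_i(R).
\]
Thus $d_0(W)=\deg p$ and $d_n(W)=\deg q$. For irreducible $W$, the Khovanskii--Teissier inequalities \cite[Section 1.6]{Laz} give
\begin{equation}\label{KT}
d_i\ge d_0^{1-i/n}d_n^{i/n},\qquad\text{so}\qquad d_i+d_{n-i}\ge2\sqrt{d_0d_n}\quad\text{and}\quad \deg W\ge\sqrt{d_0d_n}.
\end{equation}

The correspondence $P_X$ is the orthogonal projector onto the span of the powers of $h$. Let $\Pi_X=[\Delta_X]-P_X$ be the complementary projector. It has degree zero, and for $0<\epsilon<1$
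\begin{equation}\label{powers}
([\Delta_X]-\epsilon P_X)^{\circ m}=(1-\epsilon)^mP_X+\Pi_X\longrightarrow\Pi_X\qquad(m\to\infty).
\end{equation}

\section{Varieties with big diagonal}

\subsection{Cohomological criteria}

We need a geometric form of the vanishing theorem of \cite{LO}. The proof is the Hodge--Riemann argument of Voisin \cite{Voi} and Fu \cite[Section 3]{Fu}, applied to the diagonal.

\begin{prop}\label{niveau}
Suppose that $X$ has quotient singularities and homologically big diagonal. For each $k>0$, the group $H_k(X,\QQ)$ is spanned by the images of the groups $H_k(Y,\QQ)$, where $Y\to X$ runs over morphisms from smooth varieties of dimension less than $k$.
\end{prop}

\begin{proof}
Let $T\subset H^k(X,\QQ)$ be the sub-Hodge structure of classes vanishing on all such $Y$. We must show that $T=0$. For $k>n$, take $Y$ to be a resolution of $X$. For $k\le n$, suppose that $0\ne\alpha\in T_\CC$ has type $(a,b)$, and put $\delta=\pi_1^*\alpha-\pi_2^*\alpha$ and $c=i^{a-b}(-1)^{k(k-1)/2}$.

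If $Z\to X\times X$ is a smooth $k$-fold, then $\delta|_Z$ vanishes on smooth hyperplane sections of $Z$, so it is primitive. Therefore $c\int_Z\delta\bar\delta\ge0$, with equality only if $\delta|_Z=0$. It follows that $\beta=c\,\delta\bar\delta\,(h_1+h_2)^{n-k}$ is non-negative on $\E_n(X\times X)$. By hard Lefschetz, $\delta$ is nonzero on a resolution of a general complete intersection of dimension $k$. Hence $\beta\cdot(h_1+h_2)^n>0$. Since $\beta\cdot\Delta_X=0$, the diagonal is not homologically big.
\end{proof}

\subsection{Balanced correspondences}

For the rest of this section $X$ is smooth. We show that correspondences which nearly attain equality in \eqref{KT} have little excess intersection. The method is to compare the fibre products over $X$ and over a general projection to $\PP^n$. It is a variant of Chow's moving lemma, which Truong \cite{Tru} used in a similar way for dynamical degrees.

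Let $\phi\colon B\to X\times X$ be the blow-up of the diagonal and $j\colon E\to B$ the exceptional divisor. Choose a very ample divisor $H$, embedding $X$ in $\PP^N$ with $N>n$, such that $M=H-E|_E$ is ample on $E$. Put $D=H^n$ and $h=D^{-1/n}H$, and fix a norm on $H^{2n}(X\times X,\RR)$.

\begin{lem}\label{excess}
There is a constant $C$ with the following property. Let $W,W'\subset X\times X$ be $n$-dimensional subvarieties dominating both factors, with degrees $d_i,d_i'$. Put
\[
r=\sqrt{d_0d_nd_0'd_n'},\qquad \kappa=2^{-n}\sum_i\binom ni d_id_i'-r .
\]
Then there is an effective cycle $V$ with $d_0(V)=d_0d_0'$, each of whose components $Z$ satisfies $d_0(Z)/d_n(Z)=d_0d_0'/(d_nd_n')$, such that
\[
\deg V\le r+C\kappa,\qquad \bigl\|[W']\circ[W]-[V]\bigr\|\le C\kappa.
\]
\end{lem}

\begin{proof}
Write $H_i=\pi_i^*H$. Secant lines define a morphism from $B$ to the Grassmannian of lines in $\PP^N$. The tautological subbundle pulls back to an extension of $\O(E-H_2)$ by $\O(-H_1)$. So the Schubert class of lines meeting a linear space $\Lambda$ of codimension $n+1$ pulls back to $\sigma=\sum_iH_1^i(H_2-E)^{n-i}$. Expanding gives
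\begin{equation}\label{schubert}
\sum_iH_1^iH_2^{n-i}=\sigma+j_*\theta,\qquad \theta=\sum_{b=0}^{n-1}(n-b)H^{n-1-b}M^b .
\end{equation}
We also have $\phi^*[\Delta_X]=j_*c_{n-1}(Q)$, where $Q$ is the universal quotient bundle on $E$ \cite[Proposition 6.7]{Ful}. Both $\theta$ and $c_{n-1}(Q)$ have degree one on the fibres of $E\to X$.

Let $U\subset X$ be a dense open set over which $q$ and $p'$ are finite and \'etale. Choose a smooth birational model $Y$ of $W\times W'$ on which $q\times p'$ lifts to a morphism to $B$, and which over $U\times U$ is the blow-up of the preimage of the diagonal. Write the pullback of $E$ to $Y$ as $F_0+F_1$, where $F_0$ consists of the components dominating $\Delta_X$.

Let $V\subset W\times W'$ be the sum of the components of $W\times_XW'$ dominating $X$. Then $F_0$ is generically a $\PP^{n-1}$-bundle over $V$, so both $\theta\cap[F_0]$ and $c_{n-1}(Q)\cap[F_0]$ push forward to $[V]$. We regard cycles on $Y$ and on $W\times W'$ as correspondences through $p\times q'$. By \eqref{composition}, the class $[W']\circ[W]-[V]$ is the image of $c_{n-1}(Q)\cap[F_1]$.

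Put $L=(p^*h+q'^*h)/2$. On a compact K\"ahler manifold, a real $(k,k)$-form is bounded above and below, in the sense of strong positivity, by multiples of the $k$th power of a K\"ahler form. Applying this to $c_{n-1}(Q)$ on $E$ and to a basis of $H^{n,n}(X\times X,\RR)$, we obtain
\begin{equation}\label{error}
\bigl\|[W']\circ[W]-[V]\bigr\|\le C_0\int_{F_1}M^{n-1}L^n,
\end{equation}
with $C_0$ independent of $W$ and $W'$.

Now take $\Lambda$ general. Projection from $\Lambda$ is a finite map $X\to\PP^n$ of degree $D$. Let $V+V'$ be the sum of the components of $W\times_{\PP^n}W'$ dominating $\PP^n$. By Kleiman's transversality theorem, the preimage of the Schubert variety in $Y$ is an effective cycle representing $\sigma$. It contains the strict transform of $V'$.

If a component $Z$ of $V+V'$ has degree $e$ over $\PP^n$, then
\[
d_0(Z)=\frac{e\,d_0}{Dd_n},\qquad d_n(Z)=\frac{e\,d_n'}{Dd_0'},\qquad\text{so}\qquad \deg Z\ge\frac{e\,r}{Dd_nd_0'}
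\]
by \eqref{KT}. The numbers $e$ add up to $Dd_nd_0'$ over $V$, and to $D^2d_nd_0'$ over $V+V'$. This proves the assertions about $d_0$ and $d_n$, and gives $\deg V\ge r$ and $\deg V'\ge(D-1)r$.

Finally, pull \eqref{schubert} back to $Y$ and intersect with $L^n$. The left side becomes $D(r+\kappa)$. Since $\theta-M^{n-1}$ is a sum of products of nef classes,
\[
D(r+\kappa)\ge(D-1)r+\deg V+\int_{F_1}M^{n-1}L^n.
\]
Thus the two non-negative numbers $\deg V-r$ and $\int_{F_1}M^{n-1}L^n$ have sum at most $D\kappa$. We conclude by \eqref{error}.
\end{proof}

Let $\mathcal S$ be the closure of the set of classes $[W]/\deg W$ with $W$ irreducible. It is compact, so its convex hull is the whole degree one slice of $\E_n(X\times X)$. Call $R\in\mathcal S$ \emph{balanced} if $d_0(R)=d_n(R)=1$. The inequalities \eqref{KT} hold on $\mathcal S$, and they have two consequences.
\begin{enumerate}
\item[(B1)] If $R$ is balanced, then $d_i(R)=1$ for all $i$.
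\item[(B2)] Suppose that $R=\sum s_aR_a$ with $s_a>0$, $R_a\in\mathcal S$ and $d_0(R_a)=d_n(R_a)$. If $\deg R\le1$ and $d_0(R)=1$, then $\sum s_a=1$ and every $R_a$ is balanced.
\end{enumerate}
For (B1), each $d_i$ is at least $1$ and their weighted average is $1$. For (B2), we have $d_0(R_a)\le1$, and so $1=\sum s_ad_0(R_a)\le\sum s_a\le1$.

\begin{prop}\label{semigroup}
The convex hull $\mathcal G$ of the balanced classes is closed under composition, and $[\Delta_X]$ is an extreme point of $\mathcal G$.
\end{prop}

\begin{proof}
Let $R=\lim[W_k]/\deg W_k$ and $R'=\lim[W_k']/\deg W_k'$ be balanced. Apply Lemma~\ref{excess} to $W_k$ and $W_k'$, and put $t_k=\deg W_k\deg W_k'$. By (B1), $r_k/t_k\to1$ and $\kappa_k/t_k\to0$. Hence $R'\circ R=\lim[V_k]/t_k$, and this class has $\deg\le1$ and $d_0=1$.

By Carath\'eodory's theorem, $[V_k]$ is a positive combination of a bounded number of its components. The ratio $d_0/d_n$ of these components tends to $1$. After passing to a subsequence, we get an expression for $R'\circ R$ as in (B2). So $R'\circ R\in\mathcal G$.

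Suppose that $[\Delta_X]\pm A\in\mathcal G$. As $\mathcal G$ is a compact semigroup, the operators $1\pm A$ on $H^*(X,\RR)$ have bounded powers. Every eigenvalue $\lambda$ of $A$ then satisfies $|1\pm\lambda|\le1$, so $A$ is nilpotent. A unipotent operator with bounded powers is the identity, so $A=0$. (This is the classical argument that the identity is an extreme point of the unit ball of a Banach algebra; compare \cite{BK}.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extremal}]
Let $\sigma_1,\dots,\sigma_l$ be a basis of $H^0(X,\Omega_X^k)$. The determinant of the Hermitian form $\sum|\sigma_a|^2$ on $\bigwedge^kT_X$ is a semipositive Hermitian form on the $\binom{n-1}{k-1}$th power of $\det T_X$. Taking a root gives a continuous semipositive volume form $v$ on $X$. By hypothesis $\int_Xv>0$.

Let $\omega$ be a K\"ahler form in the class $(h_1+h_2)/2$. Put $\delta_a=\pi_1^*\sigma_a-\pi_2^*\sigma_a$ and, following \cite{LO}, consider the closed form
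\[
\beta=\sum_ai^{k^2}\delta_a\wedge\bar\delta_a\wedge\omega^{n-k}.
\]
On every complex $n$-plane $\xi$ tangent to $X\times X$ we have $\beta|_\xi\ge0$, with equality only if all the $\delta_a$ vanish on $\xi$. In that case $\pi_1^*v=\pi_2^*v$ on $\xi$, because the construction of $v$ commutes with pullback by linear maps of $n$-dimensional spaces.

The bundle of $n$-planes is compact. So for each $\eta>0$ there is a constant $C_\eta$ such that $|\pi_1^*v-\pi_2^*v|\le\eta\,\omega^n+C_\eta\beta$ on every $\xi$. Integrating over subvarieties and taking limits, we find
\begin{equation}\label{volume}
|d_0(R)-d_n(R)|\int_Xv\le\eta+C_\eta\,\beta\cdot R\qquad\text{for all }R\in\mathcal S.
\end{equation}

Now suppose that $[\Delta_X]=\sum s_aR_a$ with $s_a>0$ and $R_a\in\mathcal S$. Since $\beta\cdot\Delta_X=0$, we have $\beta\cdot R_a=0$, and \eqref{volume} gives $d_0(R_a)=d_n(R_a)$. By (B2) the $R_a$ are balanced, and by Proposition~\ref{semigroup} they all equal $[\Delta_X]$.
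\end{proof}

\section{Dual positivity}

We now apply \eqref{powers}. Dual positivity of the diagonal allows us to compose effective correspondences without any assumption on their degrees.

\begin{proof}[Proof of Theorem~\ref{characterization}]
The class $P_X$ is homologically big. It is a positive combination of products of semiample divisors, and so are its pullbacks and its external powers. This gives the ``only if'' statements.

(1) By \eqref{composition} and the hypothesis, $\E_n(X\times X)$ is closed under composition. It contains $[\Delta_X]-\epsilon P_X$, and hence contains $\Pi_X$ by \eqref{powers}. Since $\Pi_X$ has degree zero, it vanishes.

(2) Let $\Gamma\equiv\Delta_X-\epsilon P_X$ be an effective $\RR$-cycle, and let $Z\subset X\times X$ be an $n$-dimensional subvariety. Give $(X\times X)^{m+1}$ the coordinates $(x_1,y_1),\dots,(x_m,y_m),(x,y)$. The number $\Gamma^{\circ m}\cdot Z$ is the intersection of the effective cycle $\Gamma\times\dots\times\Gamma\times Z$ with
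\[
\{x=x_1,\ y_1=x_2,\ \dots,\ y_{m-1}=x_m,\ y_m=y\}.
\]
After permuting the factors, this subvariety is $\Delta_{X^{m+1}}$. So $\Gamma^{\circ m}$ is nef for every $m$, and $\Pi_X$ is nef by \eqref{powers}. It has zero intersection with the big class $(h_1+h_2)^n$, so $\Pi_X\equiv0$.

Under either additional hypothesis, the projectors onto even and odd cohomology are algebraic. Intersecting $\Pi_X$ with them and using the Lefschetz trace formula, we see that the idempotent $\Pi_X$ has trace zero on both parts. Hence $\Pi_X=0$.
\end{proof}

\section{Threefolds}

A nef class of dimension at least two need not be pseudoeffective \cite{DELV}. This is why the preceding argument requires more than nefness. In low dimension the difficulty can be avoided.

\begin{lem}\label{pullback}
Suppose that $X$ has quotient singularities and nef diagonal. Let $\nu\colon Z\to X$ and $p\colon W\to X$ be morphisms from smooth varieties. Then $(\nu\times p)^*[\Delta_X]$ is a limit of classes of effective $\RR$-cycles in each of the following cases:
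\begin{enumerate}
\item $\dim\nu(Z)+\dim p(W)\le n+1$;
\item $n=3$, $\dim Z=2$ and $\dim W=3$.
\end{enumerate}
\end{lem}

\begin{proof}
By the projection formula, it suffices to prove this after pulling back to a generically finite cover of $Z\times W$.

(1) By flattening and resolution, there are a birational model $T$ of $Z\times W$ and a smooth birational model $Y$ of $\nu(Z)\times p(W)$ such that $T\to X\times X$ factors through a flat surjection $T\to Y$. The pullback $\gamma$ of $[\Delta_X]$ to $Y$ is a rational Hodge class of dimension $\dim Y-n\le1$. If this dimension is negative then $\gamma=0$. If it is zero then $\gamma$ is a non-negative multiple of a point, by nefness.

If the dimension is one, then $\gamma$ is algebraic and is non-negative on every effective divisor, in particular on ample ones. So it lies in the closed cone of curves. As numerical and homological equivalence agree for curves, $\gamma\in\E_1(Y)$. In each case we conclude by flat pullback to $T$.

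(2) By (1) we may assume that $\nu(Z)$ is a surface and that $p$ is surjective. Let $V\subset Z\times_XW$ be a subvariety whose image $A\subset X$ is not a point. Then $\nu^{-1}(A)\to A$ is generically finite, and $\dim p^{-1}(A)\le2$. Hence $\dim V\le2$.

Suppose first that $X$ is smooth. The normal cone of $Z\times_XW$ in $Z\times W$ has pure dimension $5$ and lies in the pullback of the rank three bundle $T_X$. Our class is its intersection with the zero section \cite[Section 6.1]{Ful}. A component of the cone has support $V$ of dimension at least $2$. If $\dim V=2$, it contributes a positive multiple of $[V]$. Otherwise $V$ lies over a point of $X$, the bundle is trivial on $V$, and the contribution is effective by \cite[Theorem 12.1(a)]{Ful}.

In general, $X$ is the coarse space of a smooth Deligne--Mumford stack $\mathcal X$, which has a finite cover by a scheme \cite[Section 2]{Vis}. After replacing $Z$ and $W$ by smooth generically finite covers, we may lift both maps to $\mathcal X$. The diagonal of $\mathcal X$ is a regular local embedding with normal bundle $T_{\mathcal X}$. Up to a positive factor, our class is given by the same construction with the normal cone of $Z\times_{\mathcal X}W$ \cite[Section 3]{Vis}. This scheme is finite over $Z\times_XW$, so the dimension count is unchanged. If $V$ lies over a point, then $T_{\mathcal X}$ becomes trivial on a finite \'etale cover of $V$, and the contribution is again effective.
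\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}(1)]
Write $[\Delta_X]-\epsilon P_X=[\Gamma]$ with $\Gamma$ effective. By Proposition~\ref{niveau}, $b_1(X)=0$ and $H_2(X,\QQ)$ is spanned by curves. By Lemma~\ref{pullback}(1), the action of $\Gamma$ preserves $\E_1(X)$, and so does that of $\Pi_X$ by \eqref{powers}. Every class in the image of $\Pi_X$ has degree zero. Hence $\Pi_X$ kills all curves, and $b_2(X)=1$.

It remains to show that $b_3(X)=0$ when $n=3$. Let $C$ be a smooth curve, and let correspondences act on the first factor of $X\times C$. By Lemma~\ref{pullback}(2), $\Gamma$ preserves $\E_2(X\times C)$. As before, $\Pi_X$ kills the class of every surface in $X\times C$. Since $\Pi_X$ is the identity on $H^3(X)$, an algebraic class on $X\times C$ has no component in $H^3(X)\otimes H^1(C)$.

Now let $A\to X$ be a morphism from a smooth surface, and let $C\subset A$ be a smooth ample curve. The inclusion of Hodge structures $H^1(A,\QQ)\subset H^1(C,\QQ)$ splits. By the Lefschetz $(1,1)$ theorem, some divisor class on $A\times C$ therefore induces a surjection $H^1(C,\QQ)\to H^1(A,\QQ)=H_3(A,\QQ)$. Pushing this class forward to $X\times C$, we see that $H_3(A,\QQ)\to H_3(X,\QQ)$ is zero. Proposition~\ref{niveau} gives $b_3(X)=0$.
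\end{proof}

\section{Higher dimensional examples}

To make $\Delta_X$ big, we need a correspondence which acts as the identity on primitive cohomology and has every $d_i<1$. Nefness only compares its trace with the sum of the $d_i$. We construct varieties where there is room between these two conditions.

\subsection{Admissible hypersurfaces}

Let $f(z_0,\dots,z_{m+1})$ be weighted homogeneous of degree $d$ with an isolated singularity, where $m\ge2$. Let $G$ be a finite group of graded automorphisms fixing $f$. Let $Y$ be the quotient by $G$ of the weighted projective space, and let $\Sigma\subset Y$ be the hypersurface $f=0$. Both have quotient singularities.

The cohomology of $Y$ is spanned by powers of the hyperplane class. That of $\Sigma$ is the sum of the span of these powers and its orthogonal complement $V_\Sigma\subset H^m(\Sigma)$. By Steenbrink's residue theorem \cite{SteB}, there are isomorphisms
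\begin{equation}\label{residue}
V_\Sigma^{m-i,i}\cong\Bigl(\CC[z]/(\partial f)\cdot dz_0\wedge\dots\wedge dz_{m+1}\Bigr)^G_{(i+1)d},
\end{equation}
compatible with graded automorphisms that fix $f$ and normalize $G$.

\begin{defn}
We call $\Sigma$ \emph{admissible with constant $c$} if:
\begin{enumerate}
\item[(i)] $V_\Sigma$ has dimension $2$ and no component of type $(i,i)$;
\item[(ii)] some graded automorphism $\iota$ fixing $f$ and normalizing $G$ acts on $V_\Sigma$ by $-1$;
\item[(iii)] $|B\cdot\Pi_\Sigma|\le c\,B\cdot P_\Sigma$ for every $m$-dimensional subvariety $B\subset\Sigma\times\Sigma$.
\end{enumerate}
\end{defn}

Since $[\Delta_\Sigma]=P_\Sigma+\Pi_\Sigma$, condition (iii) with $c\le1$ implies that the diagonal is nef.

\begin{lem}\label{base}
For $m=2$ and $m=3$ there is an admissible $\Sigma$ with constant $2/(m+1)$.
\end{lem}

\begin{proof}
Take
\[
f=z_0^4+\dots+z_3^4\qquad\text{or}\qquad f=z_0^6+\dots+z_3^6+z_4^3,
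\]
with weights $(1,1,1,1)$ or $(1,1,1,1,2)$. Let $G$ be the group of monomial matrices of determinant one that fix $f$, and let $\iota$ exchange $z_0$ and $z_1$. Put $u=z_0z_1z_2z_3$.

The monomials in the Jacobian ring fixed by the diagonal elements of $G$ are $1,u,u^2$ in the first case, and $1,uz_4,u^3,u^4z_4$ in the second. An element of $G$ whose underlying permutation is odd fixes the first and last monomials in each list, and changes the sign of the others. By \eqref{residue}, $V_\Sigma$ has dimension $2$ and type $(m,0)+(0,m)$. The map $\iota$ acts on it by $\det\iota=-1$.

Apply the Cauchy--Schwarz inequality to the two pullbacks of a holomorphic $m$-form to a resolution of $B$. This gives $|B\cdot\Pi_\Sigma|\le2\sqrt{d_0d_m}$. On the other hand $B\cdot P_\Sigma=\sum d_i\ge(m+1)\sqrt{d_0d_m}$ by \eqref{KT}.
\end{proof}

\subsection{Raising the dimension}

\begin{prop}\label{suspension}
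Let $\Sigma$ be admissible with constant $c$, and write $d=a+b$ with integers $0<a<b$. Give $x$ and $y$ weights $a$ and $b$, let $G$ fix them, and let $X$ be the quotient by $G$ of the hypersurface $xy=f(z)$. Then $X$ is admissible with constant $cb/a$, and $\Delta_X$ is homologically big.
\end{prop}

\begin{proof}
Put $n=m+2=\dim X$. The polynomials $xy-f$ and $f$ have the same Jacobian ring, and $dx\wedge dy$ has degree $d$. So (i) and (ii) for $X$ follow from \eqref{residue}. Below we compute integrals and Gysin maps on the natural smooth quotient stacks. This only changes cycle classes by positive factors. Let $H$ denote the class of $\O(1)$.

\emph{Step 1: three families of curves.} Let $w$ be the vector of weights of $z$, and set
\[
F_0=\{(x,y,s,z): xy=s^df(z),\ z\neq0,\ (x,y,s)\ne0\}/(\GG_m^2\times G),
\]
where the two copies of $\GG_m$ act with weights $(a,b,1,0)$ and $(0,0,-1,w)$. This is a smooth stack. The map $\nu\colon F_0\to X$ given by $(x,y,s^wz)$ is an isomorphism away from $s=0$, and it contracts $\{s=0\}$ to the two points of $X$ where $z=0$.

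The map $\rho\colon F_0\to Y$ given by $z$ is flat, and its fibres over $Y\setminus\Sigma$ are irreducible curves. We have $\rho^*\Sigma=F_++F_-$, where
\[
F_+=\{y=f=0\},\qquad F_-=\{x=f=0\}
\]
are bundles of weighted projective lines over $\Sigma$. Their images in $X$ are the divisors of $y$ and $x$. These meet transversally along $\Sigma=\{x=y=0\}$ and nowhere else.

The three families define maps $\phi_\lambda=\nu_*\rho^*$, namely $\phi_0\colon H^k(Y)\to H^k(X)$ and $\phi_\pm\colon H^k(\Sigma)\to H^{k+2}(X)$. The class $\nu^*H-\rho^*H$ is supported on the contracted divisor $s=0$. Hence
\begin{equation}\label{tate}
\phi_+(H^i)=bH^{i+1},\qquad\phi_-(H^i)=aH^{i+1}\qquad(0\le i\le m).
\end{equation}
By transversality,
\begin{equation}\label{pairing}
\int_X\phi_+(\alpha)\phi_-(\alpha')=\int_\Sigma\alpha\alpha',\qquad\text{and in particular}\qquad\int_\Sigma H^m=ab\int_XH^n.
\end{equation}

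By Hodge type, $\phi_\pm$ maps $V_\Sigma$ into $V_X$, and the Gysin map from $\Sigma$ to $Y$ kills $V_\Sigma$. The composite of this Gysin map with $\phi_0$ is $\phi_++\phi_-$, so $\phi_-=-\phi_+$ on $V_\Sigma$. Together with \eqref{pairing}, this shows that $\phi_\pm\colon V_\Sigma\to V_X$ are isomorphisms which change the sign of the intersection form, and that $(\phi_+\times\phi_-)\Pi_\Sigma=\Pi_X$.

Let $B\subset\Sigma\times\Sigma$ have dimension $m$. By (i) its class is $\sum d_i(B)\,h^i\times h^{m-i}+B_V$, with $B_V\in V_\Sigma\otimes V_\Sigma$. Put $e_+=b$ and $e_-=a$. For $\lambda,\mu\in\{+,-\}$, equations \eqref{tate} and \eqref{pairing} give
\begin{equation}\label{transfer}
(\phi_\lambda\times\phi_\mu)[B]=\frac{e_\lambda e_\mu}{ab}\sum_{i=0}^md_i(B)\,h^{i+1}\times h^{n-i-1}-\lambda\mu\,(\phi_+\times\phi_-)B_V.
\end{equation}
This class is effective, being obtained by flat pullback and proper pushforward.

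\emph{Step 2: bigness.} The graph of $\iota$ has class $P_\Sigma-\Pi_\Sigma$. Taking $\lambda=\mu=-$ in \eqref{transfer}, we find that
\[
\frac ab\sum_{i=1}^{n-1}h^i\times h^{n-i}+\Pi_X
\]
is effective. Hence $[\Delta_X]-(1-a/b)P_X$ is effective.

\emph{Step 3: condition (iii).} Let $T=\GG_m$ act on $X$ by $(tx,t^{-1}y,z)$. By Hirschowitz's theorem \cite{Hir}, an effective cycle on $X\times X$ is rationally equivalent to an effective cycle invariant under $T\times T$. So it suffices to check (iii) for invariant $n$-dimensional subvarieties $W$.

Suppose first that one projection of $W$ lies in $\Sigma$ or in $\{z=0\}$. By Hodge type, $V_X$ restricts to zero on these loci. Hence $W\cdot\Pi_X=0$.

Otherwise, choose $\lambda=\pm$ if the first projection of $W$ lies in $\nu(F_\pm)$, and $\lambda=0$ if it lies in neither. Choose $\mu$ in the same way for the second projection. The orbit of a general point of the strict transform of $W$ in $F_\lambda\times F_\mu$ is dense in a fibre of $\rho\times\rho$. By flatness, this strict transform is the full preimage of an $m$-dimensional subvariety $B$ of the base. So $[W]$ is a positive multiple of $(\phi_\lambda\times\phi_\mu)[B]$.

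If $\lambda=0$ or $\mu=0$, then $W\cdot\Pi_X=0$, since the image of $\phi_0$ consists of classes of type $(i,i)$. In the remaining cases, \eqref{transfer} shows that, up to a common positive factor,
\[
|W\cdot\Pi_X|=|B\cdot\Pi_\Sigma|,\qquad W\cdot P_X\ge\frac ab\,B\cdot P_\Sigma .
\]
This proves (iii) with constant $cb/a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}(2)]
Let $\Sigma$ be admissible with constant $c<1$. Multiplying all weights by a large integer does not change $\Sigma$, and allows us to choose $a<b$ with $a+b=d$ and $cb/a<1$. Proposition~\ref{suspension} then gives an admissible variety of dimension $m+2$ with constant less than $1$. Its diagonal is nef and homologically big. Starting from Lemma~\ref{base} and repeating, we reach every dimension $n\ge4$.
\end{proof}

Example~\ref{fourfold} is the case $m=2$, $(a,b)=(5,7)$, with constant $\frac23\cdot\frac75=\frac{14}{15}$.

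\section{Rigidity for K3 surfaces}

Numerical and homological equivalence agree on the square of a surface. So Theorem~\ref{extremal} shows that the diagonal of any surface with $p_g>0$ is extremal in the numerical pseudoeffective cone. To get rigidity for K3 surfaces we first identify limits of cycles. The first step below follows Verbitsky's argument for trianalytic subvarieties \cite{Ver}, and the last is Cartan's equivalence method.

\begin{lem}\label{current}
Let $S$ be a K3 surface, and let $T$ be a weak limit of effective $\RR$-cycles on $S\times S$ whose classes converge to $[\Delta_S]$. Then $T$ is the current of integration on $\Delta_S$.
\end{lem}

\begin{proof}
Choose a Ricci-flat K\"ahler form $\omega$ and a holomorphic form $\sigma$ with $\sigma\wedge\bar\sigma=\omega^2$. Subscripts will denote pullbacks to $S\times S$. The tangent planes of the cycles define measures on the compact bundle of complex $2$-planes tangent to $S\times S$. A limit $\mu$ of these measures represents $T$.

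The closed form $(\sigma_1-\sigma_2)\wedge(\bar\sigma_1-\bar\sigma_2)$ is non-negative on each plane and has integral zero against $T$. So $\sigma_1=\sigma_2$, and hence $\omega_1^2=\omega_2^2$, on every plane $\xi$ in the support of $\mu$. Thus $\omega_1-\omega_2$ is primitive on $\xi$ with respect to $\omega_1+\omega_2$, and its square is negative unless it vanishes. That square also has integral zero. We conclude that $\xi$ is the graph of an isometry $g\colon T_xS\to T_yS$ preserving $\omega$ and $\sigma$, and therefore preserving the parallel complex structures $I,J,K$.

The currents $\pi_{i*}T$ are closed of degree zero, so they equal the constant $1$. After rescaling $\mu$ by a constant, both of its marginals are the Riemannian volume, and for every real form $\alpha$ of pure degree on $S$ we have
\begin{equation}\label{markov}
\int|\alpha_x-g^*\alpha_y|^2\,d\mu=2\|\alpha\|_{L^2}^2-2\bigl\langle T,\alpha_1\wedge(*\alpha)_2\bigr\rangle .
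\end{equation}

Call $\alpha$ \emph{invariant} if $\alpha_x=g^*\alpha_y$ on the support of $\mu$. By \eqref{markov}, this is equivalent to the identity $\langle T,\alpha_1\wedge\gamma_2\rangle=\int_S\alpha\wedge\gamma$ for all forms $\gamma$. Since $T$ is closed, Stokes' theorem shows that $d$ preserves invariance. So do wedge products, pointwise inner products, and $I,J,K$. Harmonic forms are invariant by \eqref{markov}, because $[T]=[\Delta_S]$.

The metric and its harmonic forms are real analytic. Some inner product $u$ of two harmonic $2$-forms is non-constant. Otherwise evaluation at a point would embed the $22$-dimensional space of harmonic $2$-forms in a space of dimension $6$. On the set $U=\{du\ne0\}$, which has full measure, the forms $du,Idu,Jdu,Kdu$ divided by $|du|$ give an orthonormal coframe. Its structure functions, and their iterated derivatives along the dual frame, are invariant functions divided by powers of $|du|$.

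It follows that if $(x,y,g)$ lies in the support of $\mu$ and $x\in U$, then $g$ preserves the curvature tensor and all of its covariant derivatives. Since $S$ is analytic, complete and simply connected, $g$ is the differential of an isometry $\psi$ of $S$ \cite[Chapter VI, \S\S6--7]{KN}. This isometry preserves the parallel forms $\omega$ and $\sigma$. So it belongs to the finite group of automorphisms fixing $[\omega]$.

Thus $\mu$ is carried by the tangent planes to finitely many graphs. If those of $\psi$ have positive measure, then every harmonic $2$-form satisfies $\psi^*\alpha=\alpha$ on a set of positive volume, and hence everywhere. The automorphism group acts faithfully on $H^2(S)$ \cite[Chapter 15]{Huy}, so $\psi$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{k3}]
By comparing degrees, the coefficients have upper limit at most $1$. Suppose that they do not converge to $1$. After passing to a subsequence, removing the diagonal and rescaling, we may assume that no $Z_k$ contains $\Delta_S$.

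Let $\phi\colon B\to S\times S$ be the blow-up of the diagonal. Let $j\colon E\to B$ be the exceptional divisor and $e\colon E\to S$ the projection. The class $\zeta=-E|_E$ is the tautological class of $E=\PP(\Omega_S^1)$. The strict transform of $Z_k$ has class
\[
[\widetilde Z_k]=\phi^*[Z_k]-j_*e^*L_k,\qquad\text{where }L_k=e_*(\widetilde Z_k\cdot E)\text{ is effective}.
\]
In particular the $\widetilde Z_k$ have bounded degree, so a subsequence converges to a closed positive current. By Lemma~\ref{current} this current is supported on $E$. It therefore has the form $j_*\Theta$ for a closed positive $(1,1)$-current $\Theta$ on $E$ \cite[Chapter III]{Dem}.

Since $K_S=0$ we have $\phi^*[\Delta_S]=j_*\zeta$. Moreover $j_*$ is injective on $H^2(E,\RR)$. So the $L_k$ converge to a pseudoeffective class $L$, and $\zeta=[\Theta]+e^*L$ is pseudoeffective. This contradicts Nakayama's theorem that the tautological class on $\PP(\Omega^1_S)$ is not pseudoeffective for a projective K3 surface (\cite{Nak}; see also \cite[Section 1]{GO}).
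\end{proof}

\section{Questions}

Our results leave the following problems open.

\begin{ques}
If $X$ is smooth and $\Delta_X$ is nef, must $\Delta_{X^m}$ be nef for all $m$? By Theorem~\ref{characterization}, this would answer the question of Lehmann and Ottem for all varieties satisfying the K\"unneth standard conjecture.
\end{ques}

\begin{ques}
Can the examples of Theorem~\ref{threshold}(2) be chosen with terminal singularities?
\end{ques}

\begin{ques}
Does Theorem~\ref{extremal} hold for the numerical pseudoeffective cone, without assuming that numerical and homological equivalence agree on $X\times X$?
\end{ques}

\end{document}
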